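# On the approximation of θ and e^θ by algebraic numbers at many scales

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

By the Hermite–Lindemann theorem, if $\theta\ne0$ then at least one of $\theta$, $e^\theta$ is transcendental. Nesterenko and Waldschmidt [NW 1996] proved a quantitative form. Write $h$ for the absolute logarithmic Weil height. For fixed $\theta\neq 0$, and algebraic $\alpha,\beta$ of bounded degree and of height at most $t$, where $t\ge1$, their Main Theorem gives
$$|e^\theta-\alpha|+|\theta-\beta|\ge \exp(-Ct^2).\tag{1.1}$$
One expects $Ct$ in place of $Ct^2$ (see [W 2000], Conjecture 14.25). In other words, the scales $t$ at which $\theta$ is very close to an algebraic number should be disjoint from those at which $e^\theta$ is.

We do not prove this conjecture. We prove the inequality that disjointness would imply: up to logarithmic factors, the two sets of scales together take up no more room than is available. As usual $|\theta|_+=\max(1,|\theta|)$.

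**Theorem 1 (Main Theorem).** *Let $\theta\in\mathbb C$, $m\ge2$ and $T\ge3$. Let $\theta_1,\dots,\theta_m$ be complex numbers, each of one of two kinds:*

- *first kind: $\xi_i=\theta_i$ is a non-zero algebraic number;*
- *second kind: $\xi_i=e^{\theta_i}$ is an algebraic number.*

*Put $D=[\mathbb Q(\xi_1,\dots,\xi_m):\mathbb Q]$. Let $1\le A_i\le P_i\le T$ be real numbers with*
$$h(\xi_i)\le A_i,\qquad|\theta-\theta_i|\le e^{-P_i}.$$
*For any two indices $i\ne j$ of the same kind, assume that $P_i\le A_j$ or $P_j\le A_i$. Then*
$$\prod_{i=1}^m\frac{P_i}{A_i}\le\Lambda^mT,\qquad\text{where}\quad\Lambda=2\cdot10^{11}m^{10}D^5|\theta|_+(\log T)^2.$$

The trivial bound for the product is $T^2$. With one number of each kind, the theorem gives (1.1) up to a power of $\log t$, and in that case [NW 1996] is more precise. What is new is that the contributions of arbitrarily many scales accumulate.

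We now derive some consequences. Consider either of the following settings:

(i) $\mathcal A$ is a number field in $\mathbb C$, and $\lambda(t)=(\log t)^{13}$;

(ii) $\mathcal A$ is the set of algebraic numbers of degree at most $d$, and $\lambda(t)=\exp\bigl((\log t)^{3/5}\bigr)$.

For $\zeta\in\mathbb C$, let $\mathcal E(\zeta)$ be the set of $t\ge3$ for which some $\xi\in\mathcal A$ satisfies
$$h(\xi)\le t,\qquad|\zeta-\xi|\le e^{-t\lambda(t)}.$$
Put $|\mathcal E|_T=\int_{\mathcal E\cap[1,T]}dt/t$. The *density* of $\mathcal E$ is $\lim|\mathcal E|_T/\log T$, when this limit exists. If $\zeta\in\mathcal A$, then $\mathcal E(\zeta)$ has density 1. Hence the next statement contains the Hermite–Lindemann theorem.

**Theorem 2.** 1) *For every $\theta\ne0$, as $T\to\infty$,*
$$|\mathcal E(\theta)|_T+|\mathcal E(e^\theta)|_T\le(1+o(1))\log T.$$

2) *This is best possible: for every $\rho\in(0,1)$ there is a real $\theta\ne0$ such that $\mathcal E(\theta)$ has density $\rho$ and $\mathcal E(e^\theta)$ has density $1-\rho$.*

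**Proof.** 1) In both settings let $d$ bound the degrees of the elements of $\mathcal A$. Fix $\varepsilon\in(0,1)$, take $T$ large, and put $\lambda=\lambda(T^\varepsilon)$ and $c=4d^2$. Let $\zeta$ be $\theta$ or $e^\theta$.

For each $\xi\in\mathcal A$, the numbers $t\in[T^\varepsilon,T]$ with $h(\xi)\le t$ and $|\zeta-\xi|\le e^{-\lambda t}$ form an interval $[A,B]$, possibly empty. These intervals cover $\mathcal E(\zeta)\cap[T^\varepsilon,T]$. For each non-empty one put $P=\lambda B/c$.

Suppose that $\xi\neq\xi'$ give non-empty intervals for the same $\zeta$, with $A\le A'$. Liouville's inequality (Lemma 5) yields
$$e^{-3d^2A'}\le|\xi-\xi'|\le e^{-\lambda B}+e^{-\lambda A'}.$$
Since $\lambda>c$, it follows that $P\le A'$. So the intervals $[A,P]$ attached to $\zeta$ do not overlap. Their total number, for both values of $\zeta$, is
$$m\le2\log(\lambda T)/\log(\lambda/c).$$

If $\zeta=\theta$, then $\xi\ne0$. If $\zeta=e^\theta$, then $\xi$ has a logarithm within $e^{-P}$ of $\theta$. We apply Theorem 1 with $\lambda T$ in place of $T$. In setting (i), $\Lambda=O((\log T)^{12})$. In setting (ii), $D\le d^m$ and $\log\Lambda=O((\log T)^{2/5})$. In both cases $c\Lambda\le\lambda$, and therefore $\prod B/A\le\lambda T$. This last inequality is trivial if $m\le1$. Hence
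$$|\mathcal E(\theta)|_T+|\mathcal E(e^\theta)|_T\le2\varepsilon\log T+\log(\lambda T).$$

2) We use an alternating construction in the manner of Erdős [E 1962]. Put
$$L_{2k}=e^{\sqrt k},\qquad L_{2k+1}=(1-\rho)L_{2k}+\rho L_{2k+2},\qquad T_j=e^{L_j}.$$
Start with $\theta_{j_0}=1$ for a large even $j_0$. For $j>j_0$ choose a real $\theta_j$ within $e^{-T_j}$ of $\theta_{j-1}$, such that $\theta_j$ (for even $j$) or $e^{\theta_j}$ (for odd $j$) is rational of height at most $2T_j$. Let $\theta=\lim\theta_j$.

The interval $[2T_j,\ T_{j+1}/(2\lambda(T_{j+1}))]$ lies in $\mathcal E(\theta)$ for even $j$, and in $\mathcal E(e^\theta)$ for odd $j$. Moreover $\log\lambda(T_{j+1})=o(L_{j+1}-L_j)$ and $L_{j+1}\sim L_j$. So the lower densities are at least $\rho$ and $1-\rho$, and part 1) forces equality. ∎

The next theorem applies to the non-zero real roots of equations such as $xe^x=1$, $\tan x=x$ and $\cos x=x$. For the denominators $q_n$ of their convergents, (1.1) gives $\log q_{n+1}\ll(\log q_n)^2$, and hence only $\log\log q_n\ll2^n$.

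**Theorem 3.** *Let $b\ne0$ be algebraic and $\theta\ne0$ be real, and suppose that $e^{b\theta}$ is algebraic over $\mathbb Q(\theta)$. Let $q_n$ be the denominator of the $n$-th convergent of $\theta$. Then*
$$\log\log q_n\ll n^2.$$
*If $e^{b\theta}\in\overline{\mathbb Q}(\theta)$, as for the first two equations above, then $\log\log q_n\ll n\log n$.*

**Proof.** The number $\theta$ is transcendental, by the Hermite–Lindemann theorem. Let $x_k$ be the convergents and $t_k=\log q_k$. We use only that the $x_k$ are rational, that $t_k$ increases to infinity, and that
$$h(x_k)\ll t_k,\qquad-\log|\theta-x_k|\gg t_{k+1}.\tag{1.2}$$

By the implicit function theorem, $e^{b\theta}=f(\theta)$ for a function $f$ which is holomorphic near $\theta$ and algebraic over $\mathbb Q(x)$, say of degree $d$. For large $k$, the number $f(x_k)$ has degree at most $d$ and height $O(t_k)$. Hence there are $c>1$ and $k_0$ such that, for $k\ge k_0$, both $bx_k$ and a logarithm of $f(x_k)$ approximate $b\theta$ as in Theorem 1, with
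$$A_k=ct_k,\qquad P_k=t_{k+1}/c.$$

Keep those $k\in[k_0,n)$ for which $P_k\ge A_k$, and use both approximations for each of them. Theorem 1 with $T=t_n$ gives
$$\Bigl(\frac{t_n}{c^{2n}t_{k_0}}\Bigr)^2\le\Lambda^{2n}t_n,\qquad\log\Lambda\ll\log n+\log D+\log\log t_n.$$
(If no $k$ is kept, the left side is at most 1.) Since $\log D\ll n$, we obtain $\log t_n\ll n^2$. If $f\in\overline{\mathbb Q}(x)$, then $D$ is bounded, and $\log t_n\ll n\log n$. ∎

**Theorem 4.** 1) *Let $\theta\ne0$, and suppose that $\mathcal E(\theta)$ has density 1 in setting* (ii) *for some degree bound. Then for all $d\ge1$ and $\varepsilon>0$, every algebraic $\alpha$ of degree at most $d$ and sufficiently large height satisfies*
$$|e^\theta-\alpha|\ge\exp\bigl(-h(\alpha)^{1+\varepsilon}\bigr).$$

2) *This applies to $\eta=\sum_{k\ge1}2^{-a_k}$ with $a_k=2^{k^3}$. Moreover $\eta$ and $e^\eta$ are algebraically independent.*

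**Proof.** 1) We may take the two degree bounds equal. If the inequality fails for some $\alpha$ of large height $t$, then $[t,t^{1+\varepsilon/2}]\subset\mathcal E(e^\theta)$. This contradicts Theorem 2 at $T=t^{1+\varepsilon/2}$.

2) The partial sums of the series show that $\mathcal E(\eta)$ contains $[a_k,\ a_{k+1}/(2\lambda(a_{k+1}))]$ for large $k$. Since $\log\lambda(a_{k+1})=o(k^2)$, the density is 1. The number $\eta$ is a Liouville number, and its partial sums satisfy (1.2) with $t_k=a_k$. If $e^\eta$ were algebraic over $\mathbb Q(\eta)$, the proof of Theorem 3 would give $n^3\ll n^2$. ∎

Here $a_{k+1}=a_k^{1+o(1)}$, whereas an application of (1.1) needs $a_{k+1}$ to be about $a_k^2$ or larger.

The use of many approximations of very different heights goes back to Roth [R 1955]. It was recently brought to bear on the logarithm by OpenAI [O 2026], who proved that $\pi$ has irrationality exponent 2. Extensions to other logarithms are given in [LJZ 2026] and [C 2026]. In those results $e^\theta$ is a fixed algebraic number, and the number of approximations is fixed before their heights are chosen. Here neither $\theta$ nor $e^\theta$ need be algebraic, the two families of scales may interlace in any way, and $m$ grows with $T$.

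OpenAI has also announced a proof of Schanuel's conjecture, which we know only through [Fe 2026] and do not use. For a single number $\theta$, that conjecture is just the Hermite–Lindemann theorem.

The plan of our multiplicity estimate is taken from [O 2026]: an inequality for curves is proved by comparing two bases of a normal space and using a residue argument, and positivity on a blow-up is then deduced. That plan builds on Philippon's zero estimates [P 1986] and Faltings' product theorem [Fa 1991]; see also [FN 2014]. Our addition is a comparison of the two bases scale by scale. It allows two interlacing families of weights, and it needs a separation which is only polynomial in $m$. The auxiliary function is of the type introduced in [W 1981].

The multiplicity estimate is proved in §2, and the auxiliary function is constructed in §3. Liouville's inequality is recalled in §4. The Main Theorem is proved in §5.

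## §2. Multiplicity estimate

Let $r\ge2$, and let each index $1,\dots,r$ be of the first or of the second kind. Let $G\subset\mathbb C^r$ be the open set where the coordinates $X_i$ of the second kind do not vanish. At a point $p\in G$ we use the following derivations and local coordinates:
$$\partial_i=\frac{\partial}{\partial X_i},\qquad y_i=X_i-X_i(p)\qquad\text{(first kind)},$$
$$\partial_i=X_i\frac{\partial}{\partial X_i},\qquad y_i=\log\frac{X_i}{X_i(p)}\qquad\text{(second kind)}.$$
Put $z=y_r$ and $u_i=y_i-y_r$, so that $u_r=0$. In the coordinates $z,u_1,\dots,u_{r-1}$ we have $\partial/\partial z=\partial_1+\dots+\partial_r$ and $\partial/\partial u_i=\partial_i$.

Let $K$, $w_1,\dots,w_r$ and $v_0\le v_1\le\dots\le v_r$ be positive integers. For a polynomial $F$, we write $\deg_wF$ for its degree when $X_i$ has weight $w_i$. We write $\operatorname{ord}_pF$ for its order at $p$ when $z$ has weight $v_0$ and $u_i$ has weight $v_i$. Put
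$$g=13r^4,\qquad\Phi_j=\frac1{v_j}\prod_{i=1}^j\frac{v_i}{w_i},\qquad V=\frac K{v_0\Phi_r}=\frac{Kw_1\cdots w_r}{v_0v_1\cdots v_{r-1}}.$$
Throughout this section we assume:
$$w_i\ge gv_0\ \text{ for all }i,\qquad w_i\ge gv_j\ \text{ if }1\le j<i\text{ are of the same kind};\tag{2.1}$$
$$v_j\ge Kw_j\quad\text{and}\quad\Phi_j\le\Phi_r\qquad(1\le j<r);\tag{2.2}$$
$$3\le V\le6.\tag{2.3}$$
Finally, let $p_1,\dots,p_K$ be distinct points of $G$ on which each coordinate of the first kind takes $K$ distinct values.

**Lemma 1.** *Let $H>0$. There is no non-zero $F\in\mathbb C[X_1,\dots,X_r]$ with $\deg_wF\le H$ and $\operatorname{ord}_{p_s}F\ge H$ for $1\le s\le K$.*

We need two preliminary lemmas. If $Z\subset G$ is irreducible of codimension $c$, let $\mathfrak p$ be the maximal ideal of the local ring $\mathcal O$ of $G$ along $Z$. Every derivation defines an element of the normal space $N_Z=(\mathfrak p/\mathfrak p^2)^*$, which has dimension $c$ over $\mathbb C(Z)$.

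**Lemma 2.** *Let $\mathfrak a$ be an ideal generated by polynomials with $\deg_w\le n$, and let $Z$ be a component of its zero set in $G$. Suppose that $(\partial_a)_{a\in I}$ is a basis of $N_Z$. Let $(D_b)_{b\in J}$ be commuting derivations which also form a basis of $N_Z$, and let $U_b\ge0$ be integers. Suppose that $D^\kappa f$ vanishes on $Z$ whenever $f\in\mathfrak a$ and $\kappa_b\le U_b$ for all $b$. Then*
$$\prod_{b\in J}(U_b+1)\le\prod_{a\in I}\frac n{w_a}.$$

**Proof.** We show that the length $\ell$ of $\mathcal O/\mathfrak a\mathcal O$ lies between the two products.

List the multi-indices $\kappa$ with all $\kappa_b\le U_b$ in order of increasing $|\kappa|$. To each initial segment of the list attach the set of $f\in\mathcal O$ such that $D^\kappa f\in\mathfrak p$ for all $\kappa$ in the segment. By Leibniz's rule these sets are ideals containing $\mathfrak a\mathcal O$.

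Choose $f_b\in\mathfrak p$ with $D_{b'}f_b\equiv\delta_{bb'}\pmod{\mathfrak p}$. Then $D^\kappa f^\kappa\equiv\kappa!$, while $D^{\kappa'}f^\kappa\in\mathfrak p$ for every earlier $\kappa'$. So the ideals decrease strictly, and $\ell\ge\prod(U_b+1)$.

For the upper bound, note that the $X_i$ with $i\notin I$ form a transcendence basis of $\mathbb C(Z)$. Work over an algebraic closure of the field they generate. There $\mathfrak a$ has an isolated zero of length $\ell$ in the $c$ variables $X_a$, $a\in I$. This zero is also isolated, with multiplicity at least $\ell$, for $c$ general linear combinations of the generators.

Substitute $X_a=Y_a^{w_a}+c_a$ with general constants $c_a$. We obtain $c$ equations of ordinary degree at most $n$, with $\prod w_a$ isolated zeros of multiplicity at least $\ell$. Bézout's inequality gives $\ell\prod w_a\le n^c$. ∎

Let $C\subset\mathbb C^r$ be an irreducible algebraic curve, with smooth projective model $\tilde C$. Write $\nu_q$ for the order of a function at $q\in\tilde C$. Put
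$$d(C)=\sum_{q\in\tilde C}\max_i\frac{\max(0,-\nu_q(X_i))}{w_i}.$$
For $q$ lying over one of the points $p_s$, put
$$\mu_q=\min\Bigl(\frac{\nu_q(z)}{v_0},\frac{\nu_q(u_1)}{v_1},\dots,\frac{\nu_q(u_{r-1})}{v_{r-1}}\Bigr),$$
and let $\mu(C)$ be the sum of these numbers. A polynomial with $\deg_w\le n$ has at most $n\,d(C)$ poles on $\tilde C$, counted with multiplicity.

Fix a positive rational number $x$ with
$$1-\frac1r\le x^rV\le1-\frac1{2r},\tag{2.4}$$
and put $\sigma=1/(2r^2)$. By (2.3) and the inequality $(1+\sigma)^r\le e^{1/(2r)}$,
$$x>\tfrac14,\qquad\bigl((1+\sigma)x\bigr)^rV<1,\qquad(1+\sigma)x<1.\tag{2.5}$$

**Lemma 3.** *Every irreducible curve $C\subset\mathbb C^r$ satisfies $x\mu(C)\le d(C)$.*

**Proof.** Suppose that $x\mu(C)>d(C)$.

a) *The constant coordinates.* Let $j$ be the largest index such that $X_j$ is constant on $C$, and let $j=0$ if there is none. If $j\ge1$, then along each branch through a point $p_s$ we have $y_j=0$. Hence $y_i=u_i-u_j$ and $z=-u_j$ on that branch.

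Suppose that $X_i$ is non-constant on $C$ for some $i<j$. Then $\nu_q(y_i)\ge v_i\mu_q$. Counting the zeros of the functions $X_i-X_i(p_s)$ gives
$$v_i\mu(C)\le Kw_i\,d(C),$$
which is impossible by (2.2), since $x<1$.

Thus $j<r$, the coordinates $X_1,\dots,X_j$ are constant on $C$, and $X_{j+1},\dots,X_r$ are not. From now on we use only these last $k=r-j$ coordinates, and we denote by $G'$ the corresponding factor of $G$. We have $\nu_q(z)\ge v_j\mu_q$, and for the rest of this proof we give $z$ the weight $v_j$.

b) *An auxiliary polynomial.* Let $K'$ be the number of points $p_s$ on $C$, and put
$$V'=\frac{K'w_{j+1}\cdots w_r}{v_jv_{j+1}\cdots v_{r-1}}.$$
If $j=0$, then $V'\le V$. If $j\ge1$, then $V'=K'\Phi_j/\Phi_r$, and this is at most 1. Indeed, if one of $1,\dots,j$ is of the first kind, then $K'=1$ and (2.2) applies. Otherwise (2.1) gives $\Phi_j\le1/w_1\le1/(gv_0)$, so that $V'\le V/g$.

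In all cases $((1+\sigma)x)^kV'<1$, by (2.5). Comparing the number of monomials with the number of Taylor coefficients, we find for large $n$ a non-zero polynomial $F_0(X_{j+1},\dots,X_r)$ with $\deg_wF_0\le n$ and order at least $(1+\sigma)xn$ at these $K'$ points.

c) *A persistent component.* Put
$$D_j=\partial_{j+1}+\dots+\partial_r,\qquad D_i=\partial_i\quad(j<i\le r).$$
These derivations commute and do not raise $\deg_w$. Each $D_i$ lowers the order by at most $v_i$. For $i=r$ this holds because $D_r=D_j-D_{j+1}-\dots-D_{r-1}$.

Let $\varepsilon=\sigma x/(r(r+1))$, so that $1/\varepsilon\le12r^4<g$. For $0\le l\le k$, let $\mathfrak a_l$ be the ideal generated by the polynomials
$$D_j^{\kappa_j}\cdots D_r^{\kappa_r}F_0,\qquad0\le\kappa_i\le l\,\lfloor\varepsilon n/v_i\rfloor.$$
Each generator has order at least $xn$ at the $K'$ points. On $\tilde C$ it therefore has at least $xn\mu(C)$ zeros and at most $n\,d(C)$ poles, so it vanishes on $C$.

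Let $d_l$ be the largest dimension of a component containing $C\cap G'$ of the zero set of $\mathfrak a_l$ in $G'$. Then
$$k-1\ge d_0\ge\dots\ge d_k\ge1.$$
So $d_l=d_{l+1}$ for some $l$, and there is a common component $Z\supset C\cap G'$ of the zero sets of $\mathfrak a_l$ and $\mathfrak a_{l+1}$. Let $c\ge1$ be its codimension. No coordinate of $G'$ is constant on $Z$.

Let $I\subset\{j+1,\dots,r\}$ and $J\subset\{j,\dots,r\}$ be any sets for which $(D_a)_{a\in I}$ and $(D_b)_{b\in J}$ are bases of $N_Z$. Lemma 2, applied in $G'$, gives
$$\prod_{a\in I}w_a\le\varepsilon^{-c}\prod_{b\in J}v_b<g^c\prod_{b\in J}v_b.\tag{2.6}$$

d) *Comparison at each scale.* For $t>0$ define two subspaces of $N_Z$:
$$N_t^+=\langle D_i:\ i>j,\ w_i/g>t\rangle,\qquad N_t^-=\langle D_i:\ i\ge j,\ v_i\le t\rangle.$$
We claim that $N_t^++N_t^-=N_Z$.

If not, a non-zero element of $\mathfrak p/\mathfrak p^2$ annihilates both subspaces. Let $c_i\in\mathbb C(Z)$ be its value on $D_i$. Taking its differential, we obtain a non-trivial relation
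$$\sum_{i>j}c_i\,\omega_i=0\quad\text{on }Z,$$
where $\omega_i$ is $dX_i$ or $dX_i/X_i$ according to the kind of $i$. Here $c_i=0$ unless $w_i/g\le t<v_i$.

By (2.1), at most one index of each kind satisfies these inequalities. If $t<v_j$, at most one index satisfies them in all: there is none when $j=0$, and none of the same kind as $j$ when $j\ge1$.

A relation with a single term would make a coordinate constant on $Z$. So the relation has two terms, with $i$ of the first kind and $i'$ of the second, and $t\ge v_j$. Then $D_j\in N_t^-$, so that $c_i+c_{i'}=0$. Hence
$$dX_i=dX_{i'}/X_{i'}\quad\text{on }Z.$$
Restrict this identity to a curve in $Z$ which meets the smooth locus and on which $X_{i'}$ is not constant. On the projective model of that curve the right side has a non-zero residue, while the left side has none. This proves the claim.

The subspaces $N_t^+$ are nested, and so are the $N_t^-$. Choose $I$ greedily in order of decreasing $w_i$, and $J$ greedily in order of increasing $v_i$. Then for every $t>0$,
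$$\#\{a\in I:w_a/g>t\}=\dim N_t^+\ge c-\dim N_t^-=\#\{b\in J:v_b>t\}.$$
So, after sorting, the numbers $w_a/g$ dominate the numbers $v_b$ term by term. This contradicts (2.6). ∎

**Proof of Lemma 1.** Suppose that $F$ exists. We may assume that $H$ is an integer. Define $\pi:\mathbb C^r\to\mathbb C^r$ by $X_i=Y_i^{w_i}+c_i$, where $c_i$ differs from all the $X_i(p_s)$. Each $p_s$ has $w_1\cdots w_r$ preimages, and $\pi$ is étale at each of them.

Let $n$ be a common multiple of $v_0,\dots,v_{r-1}$. At every preimage take the ideal
$$\bigl(z^{n/v_0},u_1^{n/v_1},\dots,u_{r-1}^{n/v_{r-1}}\bigr).$$
These ideals have finite colength, so they define an algebraic ideal sheaf on $\mathbb P^r\supset\mathbb C^r$. The sum of their multiplicities is $n^rV$.

On the normalized blow-up of this sheaf, let $E$ be the exceptional Cartier divisor and $L$ the pull-back of a hyperplane. Then $L^r=1$, the mixed products of $L$ and $E$ vanish, and $(-E)^r=-n^rV$ ([Fu 1984], §4.3).

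We check that $L-(x/n)E$ is nef. Its degree is positive on curves contained in $E$ and on curves disjoint from $E$. Any other irreducible curve $\Gamma$ maps through $\pi$, with some degree $e$, onto the closure of a curve $C\subset\mathbb C^r$. Then $L\cdot\Gamma=e\,d(C)$ and $E\cdot\Gamma=ne\,\mu(C)$, so Lemma 3 applies.

The polynomial $F\circ\pi$ has ordinary degree at most $H$. By the order conditions, the pull-back of its divisor is at least $(H/n)E$. Hence $L-E/n$ is $\mathbb Q$-linearly equivalent to an effective divisor.

By Kleiman's theorem ([L 2004], Theorem 1.4.9), a nef divisor has non-negative top self-intersection on every subvariety. Therefore
$$0\le\bigl(L-(x/n)E\bigr)^{r-1}\cdot(L-E/n)=1-x^{r-1}V.$$
Together with (2.4), this gives $x\ge x^rV\ge1-1/r$. So
$$V\le x^{1-r}\le(1-1/r)^{1-r}<3,$$
contrary to (2.3). ∎

## §3. Analytic upper bound

We keep the notation of §2. Put $\varphi_i(y)=y$ for indices of the first kind, and $\varphi_i(y)=e^y$ for those of the second. To a polynomial $F$ we attach the entire function
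$$f(z,u)=F\bigl(\varphi_1(z+u_1),\dots,\varphi_{r-1}(z+u_{r-1}),\varphi_r(z)\bigr).$$
The length $L(F)$ is the sum of the absolute values of the coefficients of $F$. For $\kappa\in\mathbb Z_{\ge0}^{r-1}$ we write $\kappa\cdot v=\sum_{i=1}^{r-1}\kappa_iv_i$.

**Lemma 4.** *Let $m\ge r$, $N\ge24$, $R\ge1$, $H>0$ and $B=H/N$. Assume that*
$$\min_iw_i\ge N(2eR+4),\qquad H\ge m(1+v_1+\dots+v_{r-1}),$$
$$(H+1)^r\le e^B,\qquad\Phi_r\ge30N.$$
*Then there is a non-zero $F\in\mathbb Z[X_1,\dots,X_r]$ with $\deg_wF\le H$ and $L(F)\le e^{2B}$ such that*
$$\log|f(z,u)|\le4B-H-H/m\qquad\text{for }|z|\le R,\ |u_i|\le2e^{-v_i}.$$

**Proof.** The number $M$ of monomials with $\deg_w\le H$ satisfies
$$\frac{H^r}{r!\,w_1\cdots w_r}\le M\le e^B.$$
On the polydisc $|z|\le2eR$, $|u_i|\le4$, the function attached to such a monomial is bounded by $\exp\bigl((2eR+4)H/\min w_i\bigr)\le e^B$. Write
$$f(z,u)=\sum_{n,\kappa}c_{n,\kappa}\Bigl(\frac z{2eR}\Bigr)^n\Bigl(\frac u4\Bigr)^\kappa.$$
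If the coefficients of $F$ are at most $e^B$ in absolute value, then Cauchy's inequality gives $|c_{n,\kappa}|\le e^{3B}$.

Put $H'=H+H/m$. The number $S$ of pairs $(n,\kappa)$ with $n+\kappa\cdot v<H'$ satisfies
$$S\le\frac{(H'+1+v_1+\dots+v_{r-1})^r}{r!\,v_1\cdots v_{r-1}}\le\frac{e^2H^r}{r!\,v_1\cdots v_{r-1}}.$$
Hence $M/S\ge e^{-2}\Phi_r>4N$. So there are more than $e^{BM}>e^{4HS}$ polynomials with $\deg_w\le H$ and integer coefficients in $[0,e^B]$.

The disc $|c|\le e^{3B}$ can be covered by at most $(4e^{3B+H'})^2\le e^{4H}$ squares of diameter at most $e^{-H'}$. By the box principle, the difference $F$ of two distinct such polynomials satisfies $|c_{n,\kappa}|\le e^{-H'}$ for all the $S$ pairs.

On the polydisc of the statement, every term of the series is then bounded by
$$|c_{n,\kappa}|\,e^{-n-\kappa\cdot v}\,2^{-n-|\kappa|}\le e^{3B-H'}\,2^{-n-|\kappa|}.$$
The sum is at most $2^re^{3B-H'}\le e^{4B-H'}$. ∎

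## §4. Liouville's inequality

**Lemma 5.** *Let $\gamma_1,\dots,\gamma_r$ lie in a number field of degree at most $D$. Let $Q\in\mathbb Z[X_1,\dots,X_r]$ have degree at most $N_i$ in $X_i$, and suppose that $Q(\gamma_1,\dots,\gamma_r)\ne0$. Then*
$$\log|Q(\gamma_1,\dots,\gamma_r)|\ge-D\Bigl(\log L(Q)+\sum_{i=1}^rN_ih(\gamma_i)\Bigr).$$

**Proof.** This is a weak form of [NW 1996], Lemma 5. ∎

## §5. Proof of the Main Theorem

Suppose that the hypotheses of Theorem 1 hold and that
$$\prod_{i=1}^mP_i/A_i>\Lambda^mT.\tag{5.1}$$

a) *Choice of the parameters.* Put
$$N=6Dm^2,\qquad v_0=\lceil2N\log T\rceil,\qquad K=180Nv_0,\qquad W=20NK|\theta|_+,$$
$$R=3K|\theta|_+,\qquad H=T^2,\qquad B=H/N.$$
Since $v_0\le13Dm^2\log T$, we have
$$8WK\le160\cdot180^2\cdot6^3\cdot13^2\,m^{10}D^5|\theta|_+(\log T)^2\le\Lambda.$$

Discard the indices with $P_i/A_i\le\Lambda$. By (5.1) some indices remain, say $m'$ of them, and their product exceeds $\Lambda^{m'}T$. In particular $T>\Lambda$. Number the remaining indices so that $P_1\le\dots\le P_{m'}$, and put
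$$w_i=\lceil WA_i\rceil,\qquad v_i=\lfloor P_i/2\rfloor.$$
Then
$$\frac{v_i}{w_i}\ge\frac{P_i}{8WA_i}\ge\frac{KP_i}{\Lambda A_i}>K.$$
It follows that $v_1\ge v_0$ and $\Phi_{m'}>K^{m'}T/v_{m'}\ge30N$.

Let $r$ be the least index with $\Phi_r\ge30N$. Since $\Phi_1=1/w_1$, we have $r\ge2$. We keep only the indices $1,\dots,r$. Increasing $w_r$ by 1 divides $\Phi_r$ by at most 2, so we can increase $w_r$ until
$$30N\le\Phi_r\le60N.$$
Now (2.2) holds. So does (2.3), because $V=180N/\Phi_r$.

If $j<i$ are of the same kind, then $A_i\ge P_j$, and so $w_i\ge Wv_j$. Also $w_i\ge W\ge13m^4v_0$. Thus (2.1) holds.

For $1\le s\le K$ put
$$p_s=\bigl(\varphi_1(s\theta_1),\dots,\varphi_r(s\theta_r)\bigr).$$
The $i$-th coordinate of $p_s$ is $s\xi_i$ or $\xi_i^s$, and its height is at most $KA_i$. A coordinate of the first kind takes $K$ distinct values, because $\xi_i\ne0$. There is at least one such coordinate, since otherwise (2.1) would give $\Phi_r\le1/w_1$. So the points $p_s$ are as in §2.

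The hypotheses of Lemma 4 are also satisfied. Indeed $N(2eR+4)\le W$, and $T>\Lambda\ge mN$ gives
$$m(1+v_1+\dots+v_{r-1})\le m^2T\le H,\qquad r\log(H+1)\le mT\le B.$$
Let $F$ and $f$ be given by that lemma. Fix $s\le K$ and a pair $(n,\kappa)$ with $nv_0+\kappa\cdot v<H$, and put
$$Q=(\partial_1+\dots+\partial_r)^n\,\partial_1^{\kappa_1}\cdots\partial_{r-1}^{\kappa_{r-1}}F\in\mathbb Z[X_1,\dots,X_r].$$
We have $n+|\kappa|\le H/v_0$, so the choice of $v_0$ gives
$$n!\,\kappa!\le H^{n+|\kappa|}\le e^B.\tag{5.2}$$

b) *Upper bound for $|Q(p_s)|$.* The number $Q(p_s)$ is the derivative $\partial_z^n\partial_u^\kappa f$ at the point $z=s\theta_r$, $u_i=s(\theta_i-\theta_r)$. At this point
$$|z|\le2K|\theta|_+\le R-1,\qquad|u_i|\le2Ke^{-P_i}\le e^{-v_i}.$$
Apply Cauchy's inequality with radius 1 in $z$ and radius $e^{-v_i}$ in $u_i$. By Lemma 4 and (5.2),
$$\log|Q(p_s)|\le B+\kappa\cdot v+4B-H-H/m\le-(6Dm-5)B.\tag{5.3}$$

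c) *Lower bound for $|Q(p_s)|$.* Each derivation occurring in $Q$ multiplies the length by at most $H$. So $L(Q)\le e^{3B}$, by (5.2). The degree of $Q$ in $X_i$ is at most $H/w_i$, and
$$(H/w_i)\,KA_i\le HK/W\le B.$$
If $Q(p_s)\ne0$, Lemma 5 therefore gives
$$\log|Q(p_s)|\ge-D(m+3)B.\tag{5.4}$$

d) *Conclusion.* Since $m\ge2$, we have $6Dm-5>D(m+3)$. So (5.3) and (5.4) are incompatible, and $Q(p_s)=0$.

This holds for all $s\le K$ and all $(n,\kappa)$ with $nv_0+\kappa\cdot v<H$. Hence $\operatorname{ord}_{p_s}F\ge H$ for $1\le s\le K$, while $F\ne0$ and $\deg_wF\le H$. This contradicts Lemma 1. Thus (5.1) is false, and Theorem 1 is proved. ∎
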